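\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Zh}{\mathbb Z}
\newcommand{\Rh}{\mathbb R}
\newcommand{\HP}{\mathbb HP}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Hc}{\mathcal H}
\newcommand{\e}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\sign}{sign}

\title{\textbf{The One-Loop Term of Type IIA Supergravity\\
from a Reciprocity Law in Twisted K-Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coupling $\exp[2\pi i\int B\wedge X_8]$ of type IIA supergravity is not
gauge invariant, because $X_8$ has fractional periods. Belov and Moore proposed
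that the Ramond-Ramond partition function compensates for this. For nontrivial
$H$-flux their argument rested on a conjecture, and it led them to require that
the fourth Wu class lift to $H$-twisted cohomology. We prove the cancellation
against the sum over RR fluxes for every closed spin $10$-manifold and every
$B$-field, for diffeomorphisms as well as gauge transformations. It follows from
a reciprocity law in twisted $K$-theory, valid on all closed spin
$11$-manifolds. No condition on the Wu class enters. We construct a background
without tadpoles which violates the proposed condition, and we show that the
condition is necessary for a nonzero flux sum when $H^2(X;\Zh)=0$.
\end{abstract}

\tableofcontents

\section{Introduction}

The action of type IIA supergravity has two topological terms. One is the
Chern-Simons interaction of the Ramond-Ramond (RR) fields, and the other is the
one-loop term \cite{VW,DLM}. They enter the equation of motion of the $B$-field
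in the combination
\begin{equation}\label{current}
-\half\,G_4\wedge G_4+X_8,\qquad X_8=\tfrac1{48}(p_2-\lambda^2),\qquad
\lambda=\half p_1 .
\end{equation}
The periods of $X_8$ are not integers. For instance $\int_{\HP^2}X_8=1/8$.
Consequently $\exp[2\pi i\int B X_8]$ is multivalued on the space of backgrounds.
A loop of backgrounds on a $10$-manifold $X$ sweeps out an $11$-manifold $Y$,
and the monodromy around the loop is $\exp[2\pi i\int_YH\wedge X_8]$.

Belov and Moore \cite{BM} derived the RR action and partition function from an
$11$-dimensional Chern-Simons theory based on twisted differential $K$-theory.
They observed that the RR partition function should repair the one-loop term, and
they exhibited the mechanism for topologically trivial $B$-fields. For a general
$B$-field they conjectured a formula for the characteristic of the RR theta
function. The formula makes sense only if some integral lift $\lambda+2\rho$ of
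the fourth Wu class is the leading term of a $d_H$-closed form, where $d_H=d-H$.
In particular it requires
\begin{equation}\label{Wu}
[H\wedge(\lambda+2\rho)]_{\rm dR}=0\quad\text{for some }\rho\in H^4(X;\Zh).
\end{equation}
They proposed this as a new consistency condition for type IIA backgrounds.

In this paper we prove the cancellation in general, with neither the conjecture
nor the condition. Here is the central result. Let $Y$ be any closed spin
$11$-manifold with a $B$-field of class $h\in H^3(Y;\Zh)$. The Chern-Simons
functional defines a quadratic function $q$ on the finite group
$T=\Tors K^1_h(Y)$. Let $\sigma(Y)$ be the signature of the quadratic form
$\int_YH\wedge G_4\wedge G_4$ on the solutions $(G_0,G_2,G_4)$ of the IIA Bianchi
identities. Then
\begin{equation}\label{main}
\frac1{\sqrt{|T|}}\sum_{x\in T}e^{2\pi i\,q(x)}\cdot e^{2\pi i\,\sigma(Y)/8}
=\exp\Bigl[\frac{2\pi i}8\int_Yh\lambda^2\Bigr]
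=\exp\Bigl[2\pi i\int_YH\wedge X_8\Bigr].
\end{equation}
When $Y$ comes from a loop of backgrounds, we show that the left hand side is the
inverse of the monodromy of the RR theta function. The product of the theta
function and the one-loop term is therefore single valued. This covers torsion
and non-torsion $H$-flux, all RR sectors including those with Romans mass, and
all spin diffeomorphisms combined with $B$-field gauge transformations.

The paper is organized as follows.

In section~\ref{sec:fields} we fix conventions and list the properties of the
Chern-Simons functional of \cite{BM} that we use. In section~\ref{sec:theta} we
write the sum over RR fluxes and find its monodromy in terms of the flux lattice.

In section~\ref{sec:eleven} we prove \eqref{main}; see Theorem~\ref{thm:main}.
We first show that the left hand side is a bordism invariant. Surgery then
reduces the problem to manifolds on which $T=0$. We never have to compute a theta
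characteristic or a mod two index. Section~\ref{sec:cancel} returns to ten
dimensions and proves the cancellation, Theorem~\ref{thm:cancel}.

Section~\ref{sec:Wu} concerns the condition \eqref{Wu}.
Theorem~\ref{thm:example} gives a background on which it fails, although the
partition function is well defined and nonzero and there are no RR or string
tadpoles. Theorem~\ref{thm:H2} shows that the condition does follow from RR
tadpole cancellation when $H^2(X;\Zh)=0$. Two algebraic lemmas are proved in the
appendices.

Our statements are about the sum over RR fluxes and the one-loop term, on
Euclidean backgrounds which need not be on shell. This is the setting in which
\eqref{Wu} was proposed. We do not study the regularization of fluctuation
determinants.

We end with some remarks on earlier work. The $K$-theory theta function is due to
Witten \cite{W99}. It was compared with M-theory for $H=0$ in \cite{DMW}, and
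aspects of the twisted case were treated in \cite{DFM,MS}. Moore and Saulina
\cite[eq.~(1.23)]{MoS} found the multiplier $\exp[\frac{i\pi}4\int_M\lambda^2]$
for a shift of the $B$-field on $T^2\times M$ with $H=0$. This is a special case
of our monodromy formula. Gauss sums have been used to describe global anomalies
of self-dual fields, with applications to the type IIB and type I theories, in
\cite{Monnier,HTY,HTZ}. The relation between Gauss sums and signatures of bounding
manifolds is classical \cite{BrM}, and twisted signatures of manifolds with
boundary were studied analytically in \cite{BeM}. To our knowledge \eqref{main},
the cancellation for arbitrary $H$-flux, and the failure of \eqref{Wu} are new.

\section{Fieldspace and the Chern-Simons functional}\label{sec:fields}

Throughout, $X$, $Y$ and $Z$ are compact spin manifolds of dimensions $10$, $11$
and $12$, and $X$ and $Y$ are closed. Each carries a $B$-field with curvature $H$
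and class $h$. We write $\e(s)=e^{2\pi is}$.

\paragraph{Forms.}
For $w=\sum w_p$ put $\bar w=\sum(-1)^{\lfloor p/2\rfloor}w_p$, and define
$\langle v,w\rangle_M=\int_Mv\wedge\bar w$. Forms of definite parity satisfy
\begin{equation}\label{Stokes}
d(v\wedge\bar w)=d_Hv\wedge\bar w+(-1)^{|v|+|w|}\,v\wedge\overline{d_Hw}.
\end{equation}
On even forms on $X$ the pairing is the symplectic form $\omega$ of \cite{BM}.
On odd forms on $Z$ it is symmetric. On $Y$ the expression
$\langle a,d_Ha'\rangle$ is symmetric in the even forms $a,a'$. We say that a
form has degree $\ge p$ if all its components do, and $w_{\le p}$ denotes
truncation.

\paragraph{Twisted $K$-theory.}
We use the following standard facts \cite{AS,FMS}. The character
$\sqrt{\hat A}\,\mathrm{ch}$ identifies $K_h^*\otimes\Rh$ with $d_H$-cohomology,
and the filtration by skeleta with the filtration by form degree. The first
differential of the Atiyah-Hirzebruch spectral sequence is $d_3=Sq^3-h$, where
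$Sq^3$ takes values in $2$-torsion. On a compact spin $n$-manifold $M$ the index
pairing of $K_h^j(M)$ with $K_h^{n-j}(M,\partial M)$ is given by
$\langle\,,\rangle$ and is unimodular modulo torsion. It also identifies
$K_h^j(M;\Rh/\Zh)$ with the Pontryagin dual of $K_h^{n-j}(M,\partial M)$.

\paragraph{The Chern-Simons functional.}
A field of the type IIA Chern-Simons theory is an odd twisted differential
$K$-theory class $\check A$. It has a class in $K_h^1$ and an odd $d_H$-closed
curvature $F$. Fields with the same class differ by an even form $a$, which
changes $F$ by $d_Ha$. Flat fields form the group $K_h^0(\,\cdot\,;\Rh/\Zh)$, and
their classes are exactly the torsion classes.

The functional $\CS_Y(\check A)\in\Rh/\Zh$ is one half of the integral of
$\check A$ times its conjugate. The division by two uses the lift of this product
to $KO$-theory. We take this definition of the theory from \cite[\S\S5--6]{BM},
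which builds on \cite{Freed,HS}. The functional is invariant under isomorphisms,
additive under disjoint union and odd under reversal of orientation. Beyond that
we use only the following properties.
\begin{enumerate}
\item[(C1)] $\CS(\check A+\check A')-\CS(\check A)-\CS(\check A')$ is the
differential $K$-theory pairing. For flat $\check A$ this is the Pontryagin
pairing with the class of $\check A'$.
\item[(C2)] If $Y=\partial Z$ and the fields extend, then
$\CS_Y(\check A)=\half\langle F,F\rangle_Z \bmod 1$.
\item[(C3)] Give $S^1$ the bounding spin structure. Let $\check t$ refine the
generator of $K^1(S^1)$ and let $\check y$ refine $y\in K_h^0(X)$. Then
$\Omega(y)=\e(\CS_{S^1\times X}(\check t\cdot\check y))$ is a sign which depends
only on $y$, and
\[
\Omega(y+y')=\Omega(y)\Omega(y')(-1)^{\omega(y,y')}.
\]
\end{enumerate}

Applying (C2) to the field $\check A+sa$ on $[0,1]\times Y$ gives
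\[
\CS(\check A+a)=\CS(\check A)+\langle a,F\rangle+\half\langle a,d_Ha\rangle .
\]
So on flat fields $\CS$ depends only on the class. It defines a function $q$ on
$T(Y)=\Tors K_h^1(Y)$. By (C1) and duality, $q$ is quadratic and its bilinear form
is nondegenerate. If $\check A$ is any field with class $x\in T(Y)$, then $F=d_Ha$
for some $a$. The field $\check A-a$ is flat, so
\begin{equation}\label{qformula}
q(x)=\CS(\check A)-\half\langle a,F\rangle_Y .
\end{equation}

\paragraph{Gauss sums and signatures.}
For a nondegenerate quadratic function $q$ on a finite abelian group $D$, the
number $\Gc(q)=|D|^{-1/2}\sum_{x\in D}\e(q(x))$ is a phase. We need three
classical facts.
\begin{enumerate}
\item[(G1)] If $q$ vanishes on a subgroup $I$, then $\Gc(q)$ equals the Gauss sum
of the induced function on $I^\perp/I$.
\item[(G2)] Let $\Lambda$ be a nondegenerate integral lattice with dual
$\Lambda^\#$. Suppose that $p\in\Lambda\otimes\Rh$ satisfies
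$(p,w)\equiv\half(w,w)\bmod1$ for all $w\in\Lambda$. Then \cite{vdB,MH}
\[
\sum_{w\in\Lambda^\#/\Lambda}\e\bigl(\half(w-p,w-p)\bigr)
=|\Lambda^\#/\Lambda|^{1/2}\,\e(\sign\Lambda/8).
\]
\item[(G3)] If $I$ is an isotropic subspace for a real symmetric form on a finite
dimensional space, then restriction to $I^\perp$ does not change the signature.
The form may be degenerate.
\end{enumerate}
We write $\Gc(Y)$ for the Gauss sum of $q$ on $T(Y)$.

\section{The partition function and its monodromy}\label{sec:theta}

\paragraph{The flux sum.}
The function $\Omega$ is a character on $\Tors K^0_h(X)$. If this character is
nontrivial, there is a background RR charge and the sum over fluxes vanishes in
the absence of D-branes. This is the tadpole constraint of \cite{BM}. Assume now
that the character is trivial. Then $\Omega$ descends to the unimodular
symplectic lattice $\Gamma=K_h^0(X)/\Tors$.

Let $L_\Rh\subset\Gamma_\Rh=\Gamma\otimes\Rh$ consist of the classes with a
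representative of degree $\ge6$. It is a rational subspace, and it is Lagrangian
by Lemma~\ref{lem:duality}. Put $L=\Gamma\cap L_\Rh$. In this polarization the
exponentiated Euclidean action of \cite[\S9]{BM} on a $d_H$-closed even form $G$
is, in string units,
\begin{equation}\label{action}
\exp\Bigl[-\pi\int_X\sum_{p=0,2,4}G_p\wedge*G_p
-i\pi\int_X(G_4G_6-G_2G_8+G_0G_{10})\Bigr].
\end{equation}
Integration over the representatives of a class $v\in\Gamma_\Rh$ gives a
determinant independent of $v$, times a Gaussian function $W(v)$. We need only
two properties of $W$. It is invariant under isomorphisms of backgrounds, and
\begin{equation}\label{Wshift}
W(v+m)=\e\bigl(\half\omega(v,m)\bigr)\,W(v)\qquad\text{for }m\in L_\Rh .
\end{equation}
Both already hold for the integrand \eqref{action}.

On $L$ the function $\Omega$ is a character. A \emph{characteristic} is a vector
$\ep\in\Gamma_\Rh$ with $\Omega(l)=\e(\omega(\ep,l))$ for all $l\in L$.
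Characteristics exist, and any two differ by an element of $\Gamma+L_\Rh$. The
flux sum is
\begin{equation}\label{Theta}
\Theta_\ep=\sum_{\gamma\in\Gamma/L}\Omega(\gamma)\,
\e\bigl(\half\omega(\ep,\gamma)\bigr)\,W(\gamma+\ep).
\end{equation}
The summand is invariant under $L$ by (C3) and \eqref{Wshift}.

Up to conventions and a factor independent of $\gamma$, this is the theta function
of \cite[\S7]{BM}. That factor matters here, and our choice is dictated by the
field equations. Each term of \eqref{Theta} is the action \eqref{action} of the
physical fieldstrength, multiplied by a locally constant phase. Under
$B\to B+b$, $G\to e^bG$, the phase in \eqref{action} changes to first order by
$\e(-\half\int b\,G_4^2)$. Thus $\Theta_\ep$ produces exactly the first term of
\eqref{current}, and the factor which accompanies it must vary by
$\e(\int b\,X_8)$.

\paragraph{Change of characteristic.}
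Let $y\in\Gamma$ and $m\in L_\Rh$. Relabelling the sum and using \eqref{Wshift},
respectively, we find
\begin{equation}\label{change}
\Theta_{\ep+y}=\Omega(y)\,\e\bigl(-\half\omega(\ep,y)\bigr)\Theta_\ep,\qquad
\Theta_{\ep+m}=\e\bigl(\half\omega(\ep,m)\bigr)\Theta_\ep .
\end{equation}
Both identities hold term by term.

\paragraph{Monodromy.}
A \emph{loop of backgrounds} is a spin fibre bundle $Y\to S^1=\Rh/\Zh$ with fibre
$X$, together with a metric and a $B$-field on $Y$. We orient $Y$ by
$dt\wedge\mathrm{vol}_X$. Such a bundle describes a path of backgrounds whose ends
are related by a spin diffeomorphism and a gauge transformation.

Pull back to $\Rh\times X$ and identify the lattices of all fibres with $\Gamma$
by continuity. Define $g\in\mathrm{Aut}\,\Gamma$ by requiring that $v$ at time $t$
and $gv$ at time $t+1$ be the same class on the same fibre of $Y$. Then $g$
preserves $\omega$, $\Omega$ and $L$. We write $\Delta=g-1$.

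The vector $g\ep$ is again a characteristic, so $\Delta\ep=y+m$ with $y\in\Gamma$
and $m\in L_\Rh$. Invariance of $W$ gives $\Theta_{g\ep}(1)=\Theta_\ep(0)$. From
\eqref{change} we obtain
\begin{equation}\label{chi}
\Theta_\ep(1)=\chi^{-1}\,\Theta_\ep(0),\qquad
\chi=\Omega(y)\,\e\bigl(\half\omega(\ep+y,m)-\half\omega(\ep,y)\bigr).
\end{equation}
This also holds term by term, so $\chi$ does not depend on the decomposition of
$\Delta\ep$. A direct evaluation of $\chi$ would require knowledge of $\ep$ and of
$\Omega$. We will evaluate it in eleven dimensions instead.

\section{The anomaly in 11 dimensions}\label{sec:eleven}

In this section $Y$ is arbitrary. Let $V_4(Y)$ be the space of forms
$a=a_0+a_2+a_4$ obeying the Bianchi identities
\[
da_0=0,\qquad da_2=Ha_0,\qquad da_4=Ha_2,
\]
modulo the forms $(d_Hc)_{\le4}$. It is one of the finite dimensional spaces $V_k$
of Appendix~\ref{app:duality}, where their duals $N_k$ are also defined. Put
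\begin{equation}\label{S}
S(a,a')=\int_YH\wedge a_4\wedge a_4'=\langle a,d_Ha'\rangle_Y,\qquad
\sigma(Y)=\sign S .
\end{equation}
By symmetry and a count of degrees, the second equality remains true for all even
forms $a,a'$ such that $d_Ha$ and $d_Ha'$ have degree $\ge7$. In particular $S$ is
well defined on $V_4(Y)$. We study the phase
\begin{equation}
\alpha(Y)=\Gc(Y)\,\e(\sigma(Y)/8).
\end{equation}

\subsection{Bordism invariance}

Suppose that $Y=\partial Z$ and that the $B$-field extends. Let $\Hc$ be the image
of the odd $d_H$-cohomology of $(Z,Y)$ in that of $Z$. It carries a nondegenerate
symmetric form. If $z,z'$ represent classes in $\Hc$ and $z|_Y=d_Ha$, extend $a$
to $\tilde a$ on $Z$. By \eqref{Stokes},
\begin{equation}\label{intform}
(z,z')=\langle z-d_H\tilde a,z'\rangle_Z
=\langle z,z'\rangle_Z-\langle a,z'\rangle_Y .
\end{equation}

\begin{lemma}\label{lem:Milgram}
$\Gc(Y)=\e(\sign\Hc/8)$.
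\end{lemma}

\begin{proof}
We adapt the argument for ordinary cohomology \cite{BrM}. Let
$r:K_h^1(Z)\to K^1_h(Y)$ be restriction, and put $E=r^{-1}T(Y)$ and
$I=r(\Tors K_h^1(Z))$. Combining (C2), \eqref{qformula} and \eqref{intform} gives
\begin{equation}\label{qZ}
q(rz)=\half(z,z)\bmod1\qquad\text{for }z\in E.
\end{equation}
In particular $q$ vanishes on $I$.

A class $x\in T(Y)$ extends to $Z$ if and only if its coboundary in $K^0_h(Z,Y)$
vanishes. By Pontryagin duality this means that $x$ pairs trivially with the
restriction of every flat field on $Z$. Hence $r(E)=I^\perp$.

Let $\Lambda\subset\Hc$ be the image of $K^1_h(Z,Y)$. It is an even lattice by
\eqref{qZ}. Unimodularity of the index pairing gives $\Lambda^\#=E/\Tors$. Thus
$r$ induces an isomorphism $\Lambda^\#/\Lambda\cong I^\perp/I$. Now apply (G1),
and then (G2) with $p=0$.
\end{proof}

\begin{lemma}\label{lem:sign}
$\sign\Hc=-\sigma(Y)$.
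\end{lemma}

\begin{proof}
Consider pairs $(z,a)$, where $z$ is an odd $d_H$-closed form of degree $\ge7$ on
$Z$, and $a$ is an even form on $Y$ with $z|_Y=d_Ha$. For two such pairs,
\eqref{intform} and \eqref{S} give
\[
(z,z')=-S(a,a').
\]
Let $U\subset\Hc$ be the set of classes $[z]$ that occur, and let
$U'\subset V_4(Y)$ be the set of classes $[a_{\le4}]$ that occur. Then
$\sign U=-\sign U'$. By (G3) it suffices to show that each of $U$ and $U'$ is the
orthogonal complement of an isotropic subspace.

The relative closed forms of degree $\ge7$ span an isotropic subspace of $\Hc$,
the image of $N_5(Z)$. By Lemma~\ref{lem:duality}, its orthogonal complement
consists of the classes which vanish in $V_5(Z)$. These are the classes with a
representative of degree $\ge7$, so the complement is $U$.

The image of $V_4(Z)$ in $V_4(Y)$ is isotropic, because $Hb_4b_4'$ is closed for
$b,b'\in V_4(Z)$. Let $a$ be an even form on $Y$ with $d_Ha$ of degree $\ge7$.
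Extend $d_Ha$ to an odd form $z_0$ of degree $\ge7$ on $Z$. Then $d_Hz_0$ defines
a class in $N_4(Z)$, and \eqref{Stokes} gives
\[
\langle b,d_Hz_0\rangle_Z=-S(b|_Y,a)\qquad\text{for }b\in V_4(Z).
\]
If $a$ belongs to a pair, we can take $z_0$ closed, so $a$ is orthogonal to the
image of $V_4(Z)$. Conversely, suppose that $a$ is orthogonal to this image.
Lemma~\ref{lem:duality} gives $d_Hz_0=d_Hz_1$ for a relative form $z_1$ of degree
$\ge7$. Then $(z_0-z_1,a)$ is a pair.
\end{proof}

The two lemmas show that $\alpha(\partial Z)=1$. Also $\alpha$ is multiplicative
under disjoint union, and a $B$-field extends whenever its class does. We have
therefore obtained a homomorphism
\[
\alpha:\Omega_{11}^{\rm Spin}(K(\Zh,3))\to U(1).
\]

\subsection{The reciprocity law}

We use surgery below the middle dimension in the following form
\cite[Prop.~4]{Kreck}. Let $\Bc\to B\mathrm{Spin}$ be a fibration, where $\Bc$ is
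connected and has finite skeleta up to homotopy. Consider a closed manifold of
dimension $10$ or $11$ with a lift to $\Bc$ of its stable normal bundle. Then it
is bordant over $\Bc$ to a manifold whose map to $\Bc$ is $5$-connected. Such a
map is an isomorphism on homology and cohomology in degrees $\le4$. We also write
$\lambda$ for the generator of $H^4(B\mathrm{Spin};\Zh)$ which pulls back to the
class $\lambda$ of the manifold.

\begin{thm}\label{thm:main}
For every closed spin $11$-manifold $Y$ and every $B$-field,
\[
\Gc(Y)\,\e(\sigma(Y)/8)=\e\Bigl(\frac18\int_Yh\lambda^2\Bigr)
=\e\Bigl(\int_YH\wedge X_8\Bigr).
\]
\end{thm}

\begin{proof}
The integer $n(Y)=\int_Yh\lambda^2$ is a bordism invariant. Suppose first that
$n(Y)=1$. By surgery we may assume that $Y\to B\mathrm{Spin}\times K(\Zh,3)$ is
$5$-connected. The homology of $Y$ in degrees $0,\dots,4$ is then
$\Zh,0,0,\Zh,\Zh$. So its integral cohomology satisfies
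\[
H^1=H^2=H^9=0,\qquad H^3=\Zh h,\qquad H^4=\Zh\lambda,\qquad H^7\cong H^8\cong\Zh,
\]
and $H^5$ is torsion free. The class $h\lambda$ generates $H^7$, since $n(Y)=1$.

It follows that the three maps
\[
d_3:H^0\to H^3,\qquad d_3:H^4\to H^7,\qquad d_3:H^8\to H^{11}
\]
are isomorphisms. Here $Sq^3$ does not contribute, because the targets are torsion
free. The only odd degree left in the spectral sequence is $5$, and no
differential ends there. Hence $K^1_h(Y)$ is a subgroup of $H^5$. So $T(Y)=0$ and
$\Gc(Y)=1$.

In a solution of the Bianchi identities $a_0=0$, because $[H]\ne0$. Then $a_2$ is
closed, hence exact, and can be removed. So $V_4(Y)$ is spanned by $\lambda$, and
$S(\lambda,\lambda)=1$. Thus $\sigma(Y)=1$ and $\alpha(Y)=\e(1/8)$.

The manifold $Y_0=S^3\times\HP^2$, with $h$ a suitable generator, has $n(Y_0)=1$.
For arbitrary $Y$ the bordism class $[Y]+(1-n(Y))[Y_0]$ also has $n=1$. Therefore
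\[
\alpha(Y)\,\e\bigl((1-n(Y))/8\bigr)=\e(1/8),
\]
which is the first equality.

The second equality is known \cite{DMW}, and we recall the reason. The $E_8$ index
theorem \cite{W96} shows that
\[
\int\Bigl[\tfrac16\bigl((a-\half\lambda)^3+(\half\lambda)^3\bigr)-aX_8\Bigr]\in\Zh
\]
for every integral $4$-class $a$ on a closed spin $12$-manifold. On $S^1\times Y$
take $a=[dt]\cup h$. The result is $\int_Yh(\lambda^2/8-X_8)\in\Zh$.
\end{proof}

\begin{cor}
Let $k\in\Rh$. The identity $\alpha(Y)=\e(k\int_YH\wedge X_8)$ holds for all $Y$
and all $B$-fields if and only if $k\in1+8\Zh$.
\end{cor}

\begin{proof}
Necessity follows by evaluating on $Y_0$. Sufficiency follows from
Theorem~\ref{thm:main}, which also shows that $8\int_YH\wedge X_8\in\Zh$.
\end{proof}

So the RR sector determines the coefficient of the one-loop term modulo $8$.

\section{Cancellation of the anomaly}\label{sec:cancel}

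Now let $Y$ be a loop of backgrounds, with $\Omega$ trivial on $\Tors K^0_h(X)$.
We express $\alpha(Y)$ in terms of $g$. Define
\begin{align}
D&=(\Gamma\cap\Delta\Gamma_\Rh)/\Delta\Gamma, &
\e(q_g(y))&=\Omega(y)\,\e\bigl(-\half\omega(v,y)\bigr)\quad\text{for }y=\Delta v,
\label{Dg}\\
P&=\{v\in\Gamma_\Rh:\Delta v\in L_\Rh\}, & s(v,v')&=\omega(v,\Delta v').
\label{Pg}
\end{align}
Since $g$ is symplectic, we have
\begin{equation}\label{sympl}
\omega(\Delta v,\Delta v')=\omega(v',\Delta v)-\omega(v,\Delta v').
\end{equation}
It follows that $s$ is symmetric on $P$. It also follows that $q_g$ is a well
defined quadratic function on $D$, with bilinear form
$b(\Delta v,y')=-\omega(v,y')$. This form is nondegenerate because $\omega$ is
unimodular.

\begin{lemma}\label{lem:torus}
$\Gc(Y)=\Gc(q_g)$ and $\sigma(Y)=\sign s$.
\end{lemma}

\begin{proof}
Let $\varphi(t)$ be a bump function supported in $(0,1)$ with integral one. For
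$y\in\Gamma_\Rh$ let $R_y$ be a $d_H$-closed representative on $\Rh\times X$.

Suppose that $y=\Delta v$. The form $R_v+(\int_0^t\varphi)R_y$ has class $v$ near
$t=0$ and class $gv$ near $t=1$. After adding an exact form, it glues to a form
$a_v$ on $Y$. For $y'=\Delta v'$ we then have
\begin{equation}\label{av}
d_Ha_v=\varphi\,dt\wedge R_y,\qquad
\langle a_v,d_Ha_{v'}\rangle_Y=\omega(v+\half y,\,y').
\end{equation}

\emph{The Gauss sum.} Let $\delta:K^0_h(X)\to K^1_h(Y)$ be the pushforward from a
fibre. By the Wang sequence, its kernel is the image of $g-1$ on $K_h^0(X)$, and
its image consists of the classes which vanish on $X$. The class $\delta y$ is
represented by $\check\tau\cdot\check y$. Here $\check\tau$ is the odd class
defined by the circle-valued function $\tau=\int_0^t\varphi$, which is trivial
away from the bump. The curvature is $\varphi\,dt\wedge R_y$.

We claim that $\e(\CS_Y(\check\tau\cdot\check y))=\Omega(y)$. Remove a small disk
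from the annulus $[0,1]\times S^1$, and let $Z$ be the part of $[0,1]\times Y$
lying over the remainder. Extend $\tau$ so that it is trivial outside a strip
joining $\{1\}\times S^1$ to the new boundary circle. The extended field has
curvature $d\tau\wedge R_y$, whose square is zero. It vanishes on $\{0\}\times Y$,
and the new circle has the bounding spin structure. The claim follows from (C2)
and (C3).

Equations \eqref{qformula} and \eqref{av} now give $q(\delta y)=q_g(y)$ whenever
$\delta y$ is torsion. In particular $q$ vanishes on $J=\delta(\Tors K_h^0(X))$.
For flat $\check y$, the pairing of $\check\tau\cdot\check y$ with $x\in T(Y)$ is,
up to sign, the Pontryagin pairing of $\check y$ with $x|_X$. So $J^\perp$
consists of the torsion classes which vanish on $X$. Therefore $J^\perp/J=D$, and
(G1) applies.

\emph{The signature.} Let $V'$ be the kernel of the restriction
$V_4(Y)\to V_4(X)$. Let $V''\subset V_4(Y)$ be spanned by the truncations of the
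forms $a_v$ with $v\in P$, where $R_{\Delta v}$ is chosen of degree $\ge6$. By
\eqref{av}, $S(a_v,a_{v'})=s(v,v')$.

The spaces $V_k$ are homotopy invariant. So an element of $V'$ pulls back to
$(d_Hc)_{\le4}$ on $\Rh\times X$. Choose $f(t)$ of compact support whose integer
translates sum to one, and let $\hat c$ be the sum of the translates of $fc$ under
deck transformations. Subtracting $(d_H\hat c)_{\le4}$ leaves a representative
divisible by $dt$. Hence $V'$ is isotropic and orthogonal to $V''$.

Conversely, let $a$ be orthogonal to $V'$. This space contains
$\varphi\,dt\wedge c$ for each $c\in V_3(X)\cong V_3(\Rh\times X)$. So
$\int_XHa_4c_3=0$ for all such $c$. By Lemma~\ref{lem:duality}, $Ha_4|_X$ is $d_H$
of a form of degree $\ge6$. In other words $a|_X$ is the truncation of a closed
form, whose class $v$ is determined modulo $L_\Rh$. Since $a$ is defined on $Y$,
this class is $g$-invariant modulo $L_\Rh$. Thus $v\in P$ and $a-a_v\in V'$. We
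conclude that $(V')^\perp=V'+V''$, and (G3) applies.
\end{proof}

\begin{thm}\label{thm:cancel}
Let $X$ be a closed spin $10$-manifold with an arbitrary $B$-field. Either the sum
over RR fluxes vanishes identically because of a background RR charge, or for
every loop of backgrounds $Y$ it satisfies
\[
\Theta_\ep(1)=\e\Bigl(-\frac18\int_Yh\lambda^2\Bigr)\,\Theta_\ep(0).
\]
In the second case the product
\begin{equation}\label{Z}
\mathcal Z(t)=\Theta_\ep(t)\,
\exp\Bigl[2\pi i\int_{[0,t]\times X}H\wedge X_8\Bigr]
\end{equation}
obeys $\mathcal Z(1)=\mathcal Z(0)$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:multiplier} shows that the phase in \eqref{chi} is
$\chi=\Gc(q_g)\,\e(\sign s/8)$. This equals $\alpha(Y)$ by Lemma~\ref{lem:torus}.
Now apply Theorem~\ref{thm:main}.
\end{proof}

Formula \eqref{Z} defines the partition function with the one-loop term included.
Choose a base point in a component of the space of backgrounds, and join it to any
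other point by a path. The theorem says that the result is independent of the
path, and invariant under spin diffeomorphisms and $B$-field gauge
transformations. A different base point or characteristic changes it by a constant
phase. Since the monodromy permutes the terms of the sum, the invariance persists
when gauge invariant functions of the flux are inserted.

\paragraph{Example.}
Take $H=0$ on $X$, and shift $B$ by a closed form $b$ with integral periods. Then
$Y=S^1\times X$ and $H=dt\wedge b$, so $\chi=\e(\frac18\int_Xb\lambda^2)$. For
$X=T^2\times M$ this is the multiplier of \cite{MoS}, up to the convention for
orientation.

\section{The Wu class condition}\label{sec:Wu}

Theorem~\ref{thm:cancel} does not by itself dispose of \eqref{Wu}. The condition
might still follow from the vanishing of the background RR charge. We show that it
does not in general, and that it does when $H^2(X;\Zh)=0$.

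\subsection{A background which violates the condition}

\begin{thm}\label{thm:example}
There is a closed connected spin $10$-manifold $X$ with a class $h\in H^3(X;\Zh)$
such that
\begin{enumerate}
\item[a)] $h\cup(\lambda+2\rho)$ is nonzero in real cohomology for every
$\rho\in H^4(X;\Zh)$;
\item[b)] $K^0_h(X)=0$ and $H^8(X;\Zh)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{The model space.} Let $Q=S^1\cup_{24}e^2$, and let $u\in H^1(Q;\Zh/24)$ take
the value $1$ on the circle. Put $\Bc_0=S^3\times(Q\vee S^3)$. Let $h$ and $h'$ be
the degree three generators of the first and second spheres. The homology of
$\Bc_0$ in degrees $1,\dots,4$ is $\Zh/24,\,0,\,\Zh^2,\,\Zh/24$. Evaluation of $uh$
identifies the last group with $\Zh/24$. Let $\Bc$ be the homotopy fibre of
\[
\lambda-uh:\ B\mathrm{Spin}\times\Bc_0\to K(\Zh/24,4).
\]
The fibre $\Phi$ of $\Bc\to\Bc_0$ is $3$-connected and of finite type, and
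$\lambda$ maps $H_4(\Phi)$ isomorphically onto $24\Zh$. So $\Bc$ and $\Bc_0$ have
the same homology in degrees $\le3$, and the sequence
\[
H_4(\Phi)\to H_4(\Bc)\to H_4(\Bc_0)\to0
\]
is exact. Since $\lambda\equiv uh\bmod24$ on $\Bc$, it follows that
$\lambda:H_4(\Bc)\to\Zh$ is an isomorphism.

\emph{The manifold.} Map $S^3\times S^3\times K3$ to $S^3\times S^3\subset\Bc_0$.
On this manifold $u=0$, and $\lambda$ is divisible by $24$ because
$\int_{K3}\lambda=-24$. So we obtain a lift to $\Bc$. Surgery produces a manifold
$X$ with a $5$-connected map to $\Bc$ and
\begin{equation}\label{24}
\int_X\lambda\,h\,h'=\pm24 .
\end{equation}
Its fundamental group is $\Zh/24$. Its integral cohomology outside degree $5$ is
\[
\begin{array}{c|cccccccccc}
p&0&1&2&3&4&6&7&8&9&10\\\hline
H^p&\Zh&0&\Zh/24&\Zh h\oplus\Zh h'&\Zh\lambda&\Zh\xi&\Zh^2&0&\Zh/24&\Zh
\end{array}
\]
where $\int_X\lambda\xi=1$. Every class $\lambda+2\rho$ is an odd multiple of
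$\lambda$. So \eqref{24} proves a).

\emph{Twisted $K$-theory.} The differential $d_3$ is injective on $H^0$, and by
\eqref{24} on $H^4$. It maps $H^7$ onto $H^{10}$, because $h$ is primitive. Next,
\[
\int_Xu\,h\,\xi=\int_X\lambda\,\xi=1\bmod24 ,
\]
so $h\xi$ generates $H^9$. The class $Sq^3\xi$ is a multiple of $12$, so $d_3\xi$
is also a generator. The kernel of $d_3$ on $H^6$ is therefore generated by
$24\xi$, which equals $\pm d_3h'$ by \eqref{24}. Only degree $2$ remains in the
even part of the spectral sequence. Hence $K_h^0(X)$ is finite, and restriction to
the $2$-skeleton is injective.

Let $x\in K^0_h(X)$. Being torsion, it is the Bockstein of a class
$\hat x\in K^1_h(X;\Rh/\Zh)$. Consider $S^3\times S^1\subset\Bc_0$, with a spin
bundle whose class $\lambda$ is the generator reducing to $uh$. These data lift to
$\Bc$, and hence to $X$. We get a map $S^3\times S^1\to X$ under which $h$ pulls
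back to a generator on $S^3$ and the circle generates $\pi_1(X)$.

With this twist the $K$-theory of $S^3\times S^1$ vanishes, for any coefficients.
So $\hat x$ vanishes on the circle, and its leading term in $H^1(X;\Rh/\Zh)$ is
zero. Since $\hat x$ is an odd class, it then vanishes on the $2$-skeleton. The
same holds for $x$, and therefore $x=0$.
\end{proof}

On this background there is no RR tadpole, and the flux sum has one term:
$\Theta=1$. This conclusion does not depend on the choice of $\Omega$. There is no
fundamental string tadpole either, since it would lie in $H^8(X;\Zh)$. By
Theorem~\ref{thm:cancel} the function $\mathcal Z$ is well defined, and it never
vanishes. Nevertheless \eqref{Wu} fails. So do the stronger conditions suggested
in \cite[\S8]{BM}, namely $(Sq^3+h)(\lambda+2\rho)=0$ and the existence of a lift
of $\lambda+2\rho$ to twisted $K$-theory.

\paragraph{Comparison with M-theory.}
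There is an independent check. Let $\tilde X\to X$ be the flat circle bundle with
holonomy $(-1)^u$. Let $\theta$ be its connection form, normalized to have period
one on the fibre. Then $2\theta$ has integral periods, and these agree with $u$
modulo $2$. The closed form $G=H\wedge\theta$ therefore satisfies
\[
2\int_CG\equiv\int_Cuh\equiv\int_C\lambda\pmod 2
\]
on every $4$-cycle $C$ of $\tilde X$. This is Witten's quantization law
\cite{W96}. Moreover $G^2=0$ and $X_8$ is exact. The half-integral periods
required in M-theory are supplied by $H$ and a discrete Wilson line of the RR
$1$-form, with no RR $4$-form flux at all.

\subsection{Backgrounds without two-form flux}

The Wilson line in the example has a nonzero class in $H^2(X;\Zh)$. Some such
cohomology is needed.

\begin{thm}\label{thm:H2}
Suppose that $X$ is connected, that $H^2(X;\Zh)=0$, and that $\Omega$ is trivial
on $\Tors K^0_h(X)$. Then there is $\rho\in H^4(X;\Zh)$ such that $\lambda+2\rho$
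is represented by the leading term of a $d_H$-closed form of degree $\ge4$.
\end{thm}

We need a formula which is known for $h=0$ \cite{W99,DMW}.

\begin{lemma}\label{lem:F6}
If $x\in K^0_h(X)$ is trivialized on the $5$-skeleton and has leading term
$x_6\in H^6(X;\Zh)$, then $\Omega(x)=(-1)^{\int\lambda x_6}$.
\end{lemma}

\begin{proof}
The data $(h,x)$ are classified by a fibration over $K(\Zh,3)$ with a zero section
and with fibre the $5$-connected cover $BU\langle6\rangle$. Both sides are bordism
invariants. For $\Omega$ this follows from (C2) on the product of $S^1$ with a
bordism. Both sides are trivial on the zero section.

In our range $BU\langle6\rangle$ has the stable homotopy type of $\Sigma^6ku$. So
the spin bordism group in dimension $10$, relative to the zero section, is built
from the groups $H_p(K(\Zh,3);ku_{4-p}(M\mathrm{Spin}))$. Only $p=0$ contributes,
because $ku_1(M\mathrm{Spin})=0$ and $H_4(K(\Zh,3);\Zh)=0$. The group
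$ku_4(M\mathrm{Spin})\cong\Zh^2$ is generated by the class of a point and by any
class with $\int\lambda x_6=\pm1$.

We represent both generators by $x=(\ell-1)w$ on $S^2\times M$, where $\ell$ is
the Hopf line bundle. For the first, $M=S^8$ and $w$ is the Bott class. For the
second, $M=\HP^2$ and $w$ is the tautological bundle minus its rank. Multiplication
by $\ell$ is a $B$-field gauge transformation, so $\Omega(\ell w)=\Omega(w)$. By
(C3), $\Omega(x)=(-1)^{\omega(\ell w,w)}$. The exponent is the index of $w\bar w$
on $M$, which is $0$ in the first case and $\pm1$ in the second. These values agree
with $\int\lambda x_6$ modulo $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H2}]
If $H=db$, the form $e^b\lambda$ will do. Otherwise every class in $K^0_h(X)$ has
rank zero. Since $H^2=0$, it then vanishes on the $3$-skeleton. Choose
$\vartheta\in K^0_h(X)$ with $\Omega(l)=(-1)^{\omega(\vartheta,l)}$ on $L$, and let
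$\vartheta_4\in H^4(X;\Zh)$ be its leading term.

The group $H^9\cong H_1$ is torsion free. So the classes $x_6$ which occur in
Lemma~\ref{lem:F6} form the kernel $C$ of $h:H^6\to H^9$, and $H^6/C$ is torsion
free. The lemma shows that $\int(\lambda-\vartheta_4)x_6$ is even on $C$. Half of
this functional extends to $H^6$. By Poincar\'e duality there is an integral
$\rho$ such that $\lambda+2\rho-\vartheta_4$ annihilates $C$. Its real class is
then $[H\wedge c]$ for a closed $1$-form $c$. Both $\vartheta_4$ and $H\wedge c$
are leading terms of $d_H$-closed forms, and hence so is their sum.
\end{proof}

\section{Conclusion: open questions}

The RR flux sum and the one-loop term of type IIA supergravity combine into a
single valued function on every background, and the Wu class imposes no further
restriction on this construction. Several problems remain. The function \eqref{Z}
is fixed only up to a constant phase on each component of the space of
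backgrounds. A local choice of these phases should come from promoting
Theorem~\ref{thm:main} to an isomorphism of invertible field theories. Such a
treatment should include the fluctuation determinants. It would also be useful to
extend Theorem~\ref{thm:cancel} to backgrounds with D-branes, where the
worldvolume fermions contribute, and to orientifolds.

\appendix

\section{Truncated twisted cohomology}\label{app:duality}

Let $M$ be a manifold with a closed $3$-form $H$. Define
\[
V_k(M)=\frac{\{a=a_k+a_{k-2}+\cdots\ :\ d_Ha=-Ha_k\}}
{\{(d_Hc)_{\le k}\ :\ c=c_{k-1}+c_{k-3}+\cdots\}} .
\]
Now let $M$ be compact and oriented of dimension $n$. Call a form \emph{relative}
if its pullback to $\partial M$ vanishes, and define
\[
N_k(M)=\frac{\{w=w_{n-k}+w_{n-k+2}+\cdots\text{ relative}\ :\ d_Hw=0\}}
{\{d_Hv\ :\ v=v_{n-k-1}+v_{n-k+1}+\cdots\text{ relative}\}} .
\]
Both spaces vanish for $k<0$. For $k\ge n-1$ they are the absolute and the
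relative twisted cohomology.

\begin{lemma}\label{lem:duality}
For compact oriented $M$ the spaces $V_k(M)$ and $N_k(M)$ are finite dimensional,
and $\langle\,,\rangle_M$ is a perfect pairing between them. Any homotopy
equivalence, with $H$ pulled back, induces an isomorphism on $V_k$.
\end{lemma}

\begin{proof}
The pairing is well defined by \eqref{Stokes} and a count of degrees. There are
sequences, with real coefficients,
\begin{gather*}
V_{k-3}\to H^k(M)\to V_k\to V_{k-2}\to H^{k+1}(M),\\
N_{k-3}\leftarrow H^{n-k}(M,\partial M)\leftarrow N_k\leftarrow N_{k-2}
\leftarrow H^{n-k-1}(M,\partial M).
\end{gather*}
The inner maps are inclusions and truncations. The outer maps are multiplication
by $H$, applied in the first line to the top component.

The first sequence is exact for the following reasons. An element of $V_{k-2}$
extends to $V_k$ exactly when $Ha_{k-2}$ is exact. An element of $V_k$ with trivial
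truncation is equivalent to a closed $k$-form. A closed $k$-form is trivial in
$V_k$ exactly when it equals $dc_{k-1}-Hc_{k-3}$, with $c_{\le k-3}$ representing
an element of $V_{k-3}$.

For the second sequence, a closed relative form $w_{n-k}$ can be completed to a
$d_H$-closed one exactly when $Hw_{n-k}$ vanishes in $N_{k-3}$. An exact leading
term can be removed by subtracting some $d_Hv$. Finally, suppose that
$w\in N_{k-2}$ equals $d_Hv$ with $v=v_{n-k-1}+\cdots$. Then $v_{n-k-1}$ is closed
and $w=-Hv_{n-k-1}$ in $N_{k-2}$. Conversely, every such element vanishes in $N_k$.

The maps in the two lines are adjoint up to sign. All the assertions follow by
induction on $k$, from de Rham theory and the five lemma.
\end{proof}

For $M=X$ the image of $N_4$ in $\Gamma_\Rh$ is $L_\Rh$. By the lemma its
annihilator is the kernel of $\Gamma_\Rh\to V_4$, which is again $L_\Rh$. So
$L_\Rh$ is Lagrangian.

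\section{The theta multiplier as a Gauss sum}

The following is a version of the classical expression of theta multipliers by
Gauss sums. We prove it in the form needed above, with no nondegeneracy
assumption on $\Delta$.

\begin{lemma}\label{lem:multiplier}
In the notation of \eqref{chi}, \eqref{Dg} and \eqref{Pg},
$\chi=\Gc(q_g)\,\e(\sign s/8)$.
\end{lemma}

\begin{proof}
The space $P$ is the $\omega$-annihilator of $\Delta L_\Rh$. The sublattice
$L'=\Gamma\cap\Delta L_\Rh$ is primitive. Therefore
\begin{equation}\label{prim}
\omega(v,L')\subset\Zh\quad\Longleftrightarrow\quad v\in\Gamma+P .
\end{equation}
Let $I$ be the image of $L'$ in $D$. By \eqref{prim}, $I^\perp$ consists of the
classes $\Delta w$ with $w\in P$ and $\Delta w\in L$.

On $I$ we have $q_g(l)=\omega(\ep,l)$, which is linear. So there is
$y=\Delta v\in\Gamma$ such that $q'=q_g+b(y,\cdot)$ vanishes on $I$. This says that
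$\omega(\ep-v,L')\subset\Zh$. By \eqref{prim} we may change $v$ by an element of
$\Gamma$ so that $\ep=v+p$ with $p\in P$. Then
\[
\Delta\ep=y+m,\qquad m=\Delta p\in L_\Rh ,
\]
and we use this decomposition in \eqref{chi}.

Since $q_g(x+y)=q_g(y)+q'(x)$, we have $\Gc(q_g)=\e(q_g(y))\,\Gc(q')$. By (G1),
$\Gc(q')$ is the phase of the sum of $\e(q')$ over $I^\perp$. On that subgroup
\begin{equation}\label{qprime}
q'(\Delta w)=s(p,w)-\half s(w,w)=\half s(p,p)-\half s(w-p,w-p).
\end{equation}

The radical of $s$ is $L_\Rh+\ker\Delta$. Let $\Lambda$ be the image of
$P\cap\Gamma$ in the quotient of $P$ by the radical. It is a nondegenerate integral
lattice. The assignment $\Delta w\mapsto w$ is a well defined homomorphism
$I^\perp\to\Lambda^\#/\Lambda$.

This homomorphism is onto. Let $w\in P$ represent an element of $\Lambda^\#$. Then
$\omega(\cdot,\Delta w)$ is integral on $(P\cap\Gamma)/L$, which is primitive in
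$\Gamma/L=\mathrm{Hom}(L,\Zh)$. So it agrees on $P$ with $\omega(\cdot,l)$ for some
$l\in L$. Hence $\Delta w-l\in\Delta L_\Rh$, and we can change $w$ by an element of
$L_\Rh$ so that $\Delta w=l$.

For $w\in P\cap\Gamma$ the class $\Delta w$ is zero in $D$, so \eqref{qprime} is an
integer. Thus $p$ satisfies the hypothesis of (G2), and we obtain
\[
\Gc(q_g)\,\e(\sign s/8)
=\Omega(y)\,\e\bigl(\half\omega(p,m)-\half\omega(v,y)\bigr).
\]
It remains to compare with \eqref{chi}. We have $\ep+y=gv+p$ and
\[
\omega(gv,m)=\omega(v,p)-\omega(gv,p)=\omega(p,y).
\]
Hence $\omega(\ep+y,m)-\omega(\ep,y)=\omega(p,m)-\omega(v,y)$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} D.~M. Belov and G.~W. Moore, ``Type II actions from 11-dimensional
Chern-Simons theories,'' hep-th/0611020.

\bibitem{VW} C.~Vafa and E.~Witten, ``A one-loop test of string duality,''
hep-th/9505053.

\bibitem{DLM} M.~J. Duff, J.~T. Liu and R.~Minasian, ``Eleven dimensional origin
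of string/string duality: a one loop test,'' hep-th/9506126.

\bibitem{W99} E.~Witten, ``Duality relations among topological effects in string
theory,'' hep-th/9912086.

\bibitem{DMW} D.-E. Diaconescu, G.~Moore and E.~Witten, ``$E_8$ gauge theory, and
a derivation of K-theory from M-theory,'' hep-th/0005090.

\bibitem{DFM} E.~Diaconescu, D.~S. Freed and G.~Moore, ``The M-theory 3-form and
$E_8$ gauge theory,'' hep-th/0312069.

\bibitem{MS} V.~Mathai and H.~Sati, ``Some relations between twisted K-theory and
$E_8$ gauge theory,'' hep-th/0312033.

\bibitem{MoS} G.~Moore and N.~Saulina, ``T-duality, and the K-theoretic partition
function of type IIA superstring theory,'' hep-th/0206092.

\bibitem{Monnier} S.~Monnier, ``The global anomaly of the self-dual field in
general backgrounds,'' arXiv:1309.6642.

\bibitem{HTY} C.-T. Hsieh, Y.~Tachikawa and K.~Yonekura, ``Anomaly inflow and
$p$-form gauge theories,'' arXiv:2003.11550.

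\bibitem{HTZ} S.~S. Hosseini, Y.~Tachikawa and H.~Y. Zhang, ``Type I anomaly
cancellation revisited,'' arXiv:2505.07933.

\bibitem{BrM} G.~Brumfiel and J.~Morgan, ``Quadratic functions, the index modulo
8, and a $\Zh/4$-Hirzebruch formula,'' Topology \textbf{12} (1973) 105.

\bibitem{BeM} M.~T. Benameur and V.~Mathai, ``Index type invariants for twisted
signature complexes and homotopy invariance,'' arXiv:1202.0272.

\bibitem{AS} M.~Atiyah and G.~Segal, ``Twisted K-theory and cohomology,''
math/0510674.

\bibitem{FMS} D.~S. Freed, G.~W. Moore and G.~Segal, ``The uncertainty of
fluxes,'' hep-th/0605198.

\bibitem{Freed} D.~S. Freed, ``Dirac charge quantization and generalized
differential cohomology,'' hep-th/0011220.

\bibitem{HS} M.~J. Hopkins and I.~M. Singer, ``Quadratic functions in geometry,
topology, and M-theory,'' math/0211216.

\bibitem{vdB} F.~van der Blij, ``An invariant of quadratic forms mod 8,''
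Indag. Math. \textbf{21} (1959) 291.

\bibitem{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric Bilinear Forms},
Springer (1973), Appendix~4.

\bibitem{Kreck} M.~Kreck, ``Surgery and duality,'' Ann. of Math. \textbf{149}
(1999) 707.

\bibitem{W96} E.~Witten, ``On flux quantization in M-theory and the effective
action,'' hep-th/9609122.

\end{thebibliography}
\end{document}
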